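\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=2.2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Cu}{\mathcal{C}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}

\title[Failure of solenoidal approximation]{Failure of solenoidal approximation on bounded domains in $W^{1,1}_0$ and in non-reflexive Orlicz--Sobolev spaces}
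\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that divergence-free test fields need not be dense among the divergence-free fields of $W^{1,1}_0(\Omega)$ when $\Omega\subset\R^d$, $d\ge 2$, is a bounded domain. This answers in the negative the endpoint case of a question going back to Lions, Heywood, Ladyzhenskaya and Solonnikov. The domain is a ball minus a flat compact set of zero area, and it satisfies the cone condition. More generally, for an Orlicz--Sobolev space of subcritical growth, density holds on all bounded domains with the cone condition if and only if the space is reflexive. As a consequence, the steady Prandtl--Eyring system with zero data may have a continuum of weak solutions of finite energy in a bounded domain. For flat obstacles of zero area we characterize the failure of density in $W^{1,1}_0$ and find the sharp Hausdorff gauge.
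\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper deals with the two spaces of incompressible velocity fields with no-slip boundary condition that can be attached to a domain $\Omega\subset\R^d$, $d\ge2$, and to an exponent $1\le p<\infty$. If $\V(\Omega)$ denotes the set of divergence-free fields in $C_c^\infty(\Omega;\R^d)$, these are
\begin{equation}\label{two.spaces}
V^p(\Omega):=\overline{\V(\Omega)}^{\,W^{1,p}},\qquad
\widehat V^p(\Omega):=\{u\in W^{1,p}_0(\Omega;\R^d)\colon \dv u=0\}.
\end{equation}
Clearly $V^p(\Omega)\subset\widehat V^p(\Omega)$. The question whether equality holds for every bounded domain goes back to \cite{Lions,Heywood,LS}; see \cite[Sections III.4 and III.7]{Galdi} and the introduction of \cite{DW}. Our main result is that the answer is negative for $p=1$, in every dimension. The counterexample has the form
\[
\Omega=B\setminus K,
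\]
where $B$ is a ball and $K$ is a compact subset of a hyperplane with $\Ha^{d-1}(K)=0$. A slightly better integrability does not restore density. There is such a counterexample whenever $L^1$ is replaced by a non-reflexive Orlicz space of subcritical growth, for instance by $L(\log L)^\alpha$ with any $\alpha>0$. For $p=1$ we also determine how small a flat set $K$ can be. The threshold is the Hausdorff gauge
\begin{equation}\label{gauge}
h(r)=r^{d-1}\sqrt{\log\tfrac1r\,\log\log\log\tfrac1r}\qquad(r\text{ small}).
\end{equation}

\smallskip

In fluid mechanics, the equality of the spaces in \eqref{two.spaces} is what allows one to test the equations with the solution itself, and so it decides uniqueness. The non-reflexive classes are the energy classes of perfectly plastic materials, for $L^1$, and of Prandtl--Eyring fluids, for $L\log L$; see \cite{FS,BDF}. Our obstacle has zero capacity, so the Sobolev space does not detect it, and yet it can exert a force on an incompressible medium. We use this to construct non-zero steady Prandtl--Eyring flows in a bounded domain with no body force and zero boundary values.

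\smallskip

The difficulty is that the obstruction is not a flux through finitely many apertures, and cannot be read off from the usual trace, which is only defined almost everywhere. We show that the normal component of a divergence-free field can nevertheless be integrated against certain measures carried by closed null sets. The main work is to build such a measure for a given Orlicz class while keeping the capacity of its support equal to zero.

\bigskip

Heywood \cite{Heywood} discovered that the two spaces differ on some unbounded domains, such as two half-spaces joined by an aperture; see also \cite{LS}. For bounded domains the results in the literature are positive. Lipschitz domains are treated for $p=2$ in \cite{Lions,LS}. For $1<p<\infty$, density follows from the existence of a bounded right inverse of the divergence. This covers domains with the cone condition \cite{Bog,Galdi} and John domains \cite{ADM}, and it extends to reflexive Orlicz spaces \cite{DRS}. In the plane, \v Sver\'ak \cite{Sverak} treated domains whose complement has finitely many components. Del Nin and Wu \cite{DW} allow infinitely many components, under an Ahlfors regularity assumption if $p\le2$ and for boundaries of zero measure if $p>2$. They also treat H\"older spaces, where they find a counterexample in $C^{0,\gamma}$.

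\smallskip

For $p=1$ there is no bounded right inverse of the divergence \cite{BB}, and in Orlicz spaces close to $L^1$ the corresponding estimates hold only with a loss \cite{BC}. This by itself does not prevent density. On a ball, density follows by dilation and mollification, and density results for Lipschitz domains which include $p=1$ are given in \cite[Theorem 4.17]{BG}. Similarly, the divergence-free extension property of Lipschitz domains persists at $p=1$ \cite{GS}.

\smallskip

Our proofs draw on three classical ideas. The first is Uspenski\u\i's theorem that traces of $W^{2,1}$-functions lie in the Besov space $B^1_{1,1}$ \cite{Usp}; see also \cite{LeSp}, and \cite{GRV} for more general operators. Applied to a stream function, it says that the normal trace of a planar divergence-free $W^{1,1}$-field is slightly better than integrable. The second is Kahane's construction, by means of a stopped random walk, of a Zygmund measure on a closed null subset of the line \cite{Kahane}. The third is Makarov's law of the iterated logarithm for Zygmund measures on the circle \cite{Makarov}, where the gauge \eqref{gauge} appears with $d=2$. We prove all the versions of these facts that we need.

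\smallskip

To our knowledge, no bounded domain on which the spaces in \eqref{two.spaces} differ was previously known for any exponent. We make no claim about arbitrary bounded domains when $1<p<\infty$, and we obtain the sharp gauge only for flat obstacles.

\bigskip

The plan of the paper is the following. Section \ref{s.setting} contains the three theorems and reduces the first two to Lemma \ref{l.main}. The obstacle is constructed in Section \ref{s.geometry}. Section \ref{s.proof} proves Lemma \ref{l.main} and the third theorem. The martingale estimates used along the way are collected in Section \ref{s.prob}. In the appendix we modify the example so that the domain is the interior of its closure.

\section{Setting and main results}\label{s.setting}

By a Young function we mean a convex function $\Phi\colon[0,\infty)\to[0,\infty)$ which vanishes exactly at $0$. We always assume subcritical growth: there are $1<q<d$ and $C_0\ge1$ such that
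\begin{equation}\label{growth}
\Phi(\lambda t)\le C_0\lambda^q\,\Phi(t)\qquad\text{for all }\lambda,t\ge1.
\end{equation}
We write $\Phi\in\nabla_2$ if there is $l>1$ such that $\Phi(lt)\ge2l\,\Phi(t)$ for all large $t$. Under \eqref{growth}, this is equivalent to the reflexivity of $L^\Phi$ on bounded open sets \cite{RR}. It fails for $\Phi(t)=t\log^\alpha(1+t)$, $\alpha\ge0$. Multiplying $\Phi$ by a constant affects none of our statements, so in the proofs we take $\Phi(1)=1$.

\subsection{Notation}
We set $n=d-1$, write points of $\R^d$ as $X=(x,y)\in\R^n\times\R$, and identify $\R^n$ with $\{y=0\}$. The open ball of radius $d$ centred at the origin of $\R^d$ is denoted by $B$; it contains $[0,1]^n$. The symmetric gradient is $\E u=\frac12(\nabla u+\nabla u^T)$. For a function $\kappa$ on $\R^n$ we put $\kappa_y(x)=y^{-n}\kappa(x/y)$. Constants in $\lesssim$ may depend on $d$, on $\Phi$ and on the objects fixed in a statement, but never on scales or running indices.

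\smallskip

We denote by $\|\cdot\|_\Phi$ the Luxemburg norm, and by $W_0^{1,\Phi}(\Omega)$ the closure of $C_c^\infty(\Omega)$ for $\|u\|_\Phi+\|\nabla u\|_\Phi$. The spaces $V^\Phi(\Omega)$ and $\widehat V^\Phi(\Omega)$ are defined as in \eqref{two.spaces}. We use two standard consequences of \eqref{growth} on bounded sets \cite{RR}. First, $\int\Phi(|f_j|)\to0$ implies $\|f_j\|_\Phi\to0$. Second, continuous functions are dense in $L^\Phi$, so dilations and mollifications converge in norm.

\smallskip

For $\psi\in C^\infty(\R^d;\R^n)$, the field
\[
\Cu\psi:=(-\partial_y\psi,\ \dv_x\psi)
\]
is divergence-free. Given a compact set $K\subset B\cap\R^n$, we fix $\zeta_0\in C_c^\infty(B)$ equal to one near $K$, and for $\chi\in C^\infty(\R^n)$ we define
\begin{equation}\label{lift}
\Lambda\chi:=\Cu\Bigl(\zeta_0(x,y)\int_0^{x_1}\chi(t,x_2,\dots,x_n)\,dt\;e_1\Bigr).
\end{equation}
Then $\Lambda\chi\in\V(B)$, and $\Lambda\chi=\chi(x)e_d$ near $K$.

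\smallskip

A compactly supported distribution $T$ on $\R^n$ is called a \emph{Zygmund distribution} if
\begin{equation}\label{zyg}
\sup_{y>0}\|T*\kappa_y\|_\infty<\infty\qquad\text{for every }\kappa\in C_c^\infty(\R^n)\text{ with }\int\kappa=0 .
\end{equation}
Only small values of $y$ matter here. Since every such $\kappa$ is a sum of first derivatives of test functions, \eqref{zyg} is equivalent to
\begin{equation}\label{zyg.2}
\sup_{y>0}y\,\|\nabla(T*\vartheta_y)\|_\infty<\infty\qquad\text{for every }\vartheta\in C_c^\infty(\R^n).
\end{equation}

\subsection{Main results}

\begin{thm}\label{t.main}
Let $d\ge2$ and let $\Phi$ be a Young function satisfying \eqref{growth}. The following are equivalent:
\begin{itemize}
\item[(a)] $\Phi\in\nabla_2$;
\item[(b)] $V^\Phi(\Omega)=\widehat V^\Phi(\Omega)$ for every bounded John domain $\Omega\subset\R^d$;
\item[(c)] $V^\Phi(\Omega)=\widehat V^\Phi(\Omega)$ for every bounded domain $\Omega\subset\R^d$ with the cone condition.
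\end{itemize}
If $\Phi\notin\nabla_2$, and in particular if $\Phi(t)=t$, there is a compact set $K\subset[0,1]^n$ with $\Ha^{d-1}(K)=0$ such that
\[
\dim\bigl(\widehat V^\Phi(B\setminus K)\big/V^\Phi(B\setminus K)\bigr)=\infty .
\]
\end{thm}

The implications (a)$\Rightarrow$(b)$\Rightarrow$(c) are known. The new part is the counterexample.

\begin{rem}[Solid obstacles]\label{r.regular}
If $\Phi\notin\nabla_2$, density also fails on a bounded domain which satisfies the cone condition and is the interior of its closure. This is shown in the appendix.
\end{rem}

Next, let $\Phi$ be of class $C^1$ with $\Phi'(0)=0$, and set $S(A)=\Phi'(|A|)A/|A|$, $S(0)=0$. We consider
\begin{equation}\label{PE}
\begin{cases}
-\dv S(\E u)+\nabla\pi=0&\text{in }\Omega,\\
\dv u=0&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega .
\end{cases}
\end{equation}
The energy space $X^\Phi(\Omega)$ is the closure of $C_c^\infty(\Omega;\R^d)$ for the norm $\|u\|_{L^1}+\|\E u\|_\Phi$. A \emph{weak solution} of \eqref{PE} is a divergence-free $u\in X^\Phi(\Omega)$ such that $\int S(\E u):\E\phi=0$ for all $\phi\in\V(\Omega)$.

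\begin{thm}\label{t.PE}
Let $\Phi\notin\nabla_2$ be a Young function of class $C^1$ which satisfies \eqref{growth}, $\Phi'(0)=0$ and $\Phi(t)/t\to\infty$ as $t\to\infty$. Then the set $K$ of Theorem \ref{t.main} can be chosen so that \eqref{PE} has a continuum of weak solutions in $\Omega=B\setminus K$. This applies to the Prandtl--Eyring potential $\Phi(t)=t\log(1+t)$.
\end{thm}

The last result concerns $p=1$. We denote by $\Ha^h$ the Hausdorff measure with gauge \eqref{gauge}.

\begin{thm}\label{t.flat}
Let $K\subset B\cap\R^n$ be compact with $\Ha^{d-1}(K)=0$, and let $\Omega=B\setminus K$.
\begin{itemize}
\item[(i)] $V^1(\Omega)\neq\widehat V^1(\Omega)$ if and only if $K$ contains the support of a non-zero Zygmund distribution.
\item[(ii)] If $\Ha^h(K)=0$, then $V^1(\Omega)=\widehat V^1(\Omega)$.
\item[(iii)] There is such a set $K$ with $\Ha^h(K)<\infty$ and $V^1(\Omega)\ne\widehat V^1(\Omega)$.
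\end{itemize}
\end{thm}

\subsection{Main ideas in proving Theorem \ref{t.main}}
We look for a probability measure $\mu$ on $K$ such that the functional $\phi\mapsto\int\phi_d\,d\mu$ is bounded on divergence-free fields. Think of $\mu$ as a normal load on the boundary of a half-space, and spread it along rays to obtain a stress field. A uniform load produces a pure pressure, which does no work on divergence-free fields. What remains at height $y$ therefore depends only on the \emph{oscillation} of the density of $\mu$ at scale $y$, and not on its size.

\smallskip

For $\Phi(t)=t$ we thus need a density whose oscillation is bounded at every scale, but which concentrates on a closed null set. Following Kahane, we let the density perform a random walk from one scale to the next, and stop it at zero. After $i$ steps of size $a$, the surviving set has area of order $1/(a\sqrt i)$.

\smallskip

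For a general $\Phi$, cutting off a flat set of area $P$ at distance $r$ costs about $P\,g(1/r)$, where $g(t)=\Phi(t)/t$. On the other hand, the steps at scale $r$ may be almost as large as $g(1/r)$. The failure of $\nabla_2$ means that $g$ is almost constant over arbitrarily long ranges of scales. We run the walk on these ranges with $a$ comparable to $g$, and the gain $1/\sqrt i$ makes the capacity vanish. Between the ranges we raise the step size geometrically, which is possible because $q<d$.

\subsection{Lemma \ref{l.main} and proof of Theorems \ref{t.main} and \ref{t.PE}}

\begin{lem}\label{l.main}
Let $\Phi\notin\nabla_2$ satisfy \eqref{growth}. There is a probability measure $\mu$ without atoms, with support $K\subset[0,1]^n$, such that $\Ha^{d-1}(K)=0$ and the following holds.
\begin{itemize}
\item[(i)] There are $\eta_i\in C_c^\infty(B;[0,1])$, equal to one near $K$, with $|\supp\eta_i|\to0$ and $\|\nabla\eta_i\|_\Phi\to0$.
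\item[(ii)] For every $\chi\in C_c^\infty(\R^n)$ there are a matrix field $G\in L^1(B)$, a function $\omega\in L^1(B)$ and a constant $C_1>0$ such that
\begin{align}
\int\chi\,\phi_d\,d\mu&=\int_B G:\E\phi&&\text{for all }\phi\in\V(B),\label{repr}\\
s\,|G(X)|&\le C_1\Phi(s)+\omega(X)&&\text{for all }s\ge0,\ X\in B.\label{young}
\end{align}
\end{itemize}
\end{lem}

\begin{proof}[Proof of Theorem \ref{t.main}]
Assume (a). Up to an equivalence which does not change the spaces on bounded sets, $\Phi$ and its conjugate are then doubling N-functions. By \cite[Sections 5 and 6]{DRS}, on a bounded John domain there is a linear map $\mathcal B$ from the functions of zero mean in $C_c^\infty(\Omega)$ into $C_c^\infty(\Omega;\R^d)$, with $\dv\mathcal Bf=f$ and $\|\mathcal Bf\|_{W^{1,\Phi}}\lesssim\|f\|_\Phi$. If test fields $u_j$ converge to $u\in\widehat V^\Phi(\Omega)$, so do the fields $u_j-\mathcal B\dv u_j\in\V(\Omega)$. This gives (b). Bounded domains with the cone condition are John domains, so (b) implies (c).

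\smallskip

Now let $\Phi\notin\nabla_2$, take $\mu$ and $K$ from Lemma \ref{l.main}, and put $\Omega=B\setminus K$. This set is connected. It satisfies the cone condition, because it contains the convex hull of any of its points with $y\ge0$ and a fixed ball in the upper half of $B$, and symmetrically for $y\le0$. For $u\in\V(B)$, part (i) of the lemma gives $(1-\eta_i)u\to u$ in $W^{1,\Phi}$. Hence
\begin{equation}\label{inclusion}
\V(B)\subset\widehat V^\Phi(\Omega).
\end{equation}
Suppose that $u\in\V(B)$ and that $u_d$ does not vanish identically on $K$. We apply part (ii) with $\chi=u_d(\cdot,0)$ and set $L(w)=\int G:\E w$. By \eqref{young}, $|L(w)|\le C_1+\|\omega\|_{L^1}$ whenever $\|\nabla w\|_\Phi\le1$, so $L$ is continuous on $W^{1,\Phi}_0(\Omega)$. By \eqref{repr}, $L$ vanishes on $\V(\Omega)$, whereas
\[
L(u)=\int u_d^2\,d\mu>0 .
\]
Thus $u\notin V^\Phi(\Omega)$. In other words, the linear map $u\mapsto u_d|_K$ on $\V(B)$ vanishes on $\V(B)\cap V^\Phi(\Omega)$. By \eqref{lift}, its range contains the restriction to $K$ of every smooth function. Since $\mu$ has no atoms, $K$ is infinite, and so this range has infinite dimension. This proves the last assertion, and with it (c)$\Rightarrow$(a).
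\end{proof}

\begin{proof}[Proof of Theorem \ref{t.PE}]
Let $Y$ be the space of all $u\in L^1(\R^d;\R^d)$ which vanish outside $B$ and satisfy $\dv u=0$ and $\E u\in L^\Phi$, the derivatives being taken in $\R^d$. By dilation and mollification, $\V(B)$ is dense in $Y$ for the energy norm. With \eqref{inclusion}, this gives $Y\subset X^\Phi(\Omega)$.

We take $G$ from Lemma \ref{l.main} for some $\chi$ equal to one on $K$. For $|\lambda|\le1/(2C_1)$ we minimize
\[
J_\lambda(u)=\int_B\bigl(\Phi(|\E u|)-\lambda\,G:\E u\bigr)\qquad\text{over }u\in Y .
\]
By \eqref{young}, the integrand is at least $\frac12\Phi(|\E u|)-|\lambda|\omega$. Since $\Phi$ is superlinear, there is a minimizing sequence whose symmetric gradients converge weakly in $L^1$. The fields themselves then converge weakly in $L^1(B)$, because $u_i(X)=\int_{-\infty}^0(\E u)_{ii}(X+te_i)\,dt$. As a function of $\E u\in L^1$, the functional is convex, and it is lower semicontinuous by Fatou's lemma. It is therefore weakly lower semicontinuous, and the limit is a minimizer $u_\lambda\in Y$.

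As $\Phi'(t)\le\Phi(t+1)\lesssim1+\Phi(t)$, we may differentiate $J_\lambda$ in directions $\phi\in\V(B)$. By \eqref{repr},
\[
\int S(\E u_\lambda):\E\phi=\lambda\int\phi_d\,d\mu\qquad\text{for all }\phi\in\V(B).
\]
The right-hand side vanishes for $\phi\in\V(\Omega)$, so $u_\lambda$ is a weak solution of \eqref{PE}. It equals $\lambda$ for $\phi=\Lambda1$, so different values of $\lambda$ give different solutions.
\end{proof}

\section{Construction and geometric properties of the obstacle}\label{s.geometry}

Let $N=3^n$, let $\D_k$ be the family of half-open triadic cubes of side $3^{-k}$ in $\R^n$, and let $Q_0=[0,1)^n$. Each cube of $\D_k$ has $N$ children in $\D_{k+1}$. Let $\xi_{k+1}$ be the function equal to $N-1$ on the central child of every cube of $\D_k$, and to $-1$ elsewhere. It has mean zero on each cube of $\D_k$. We fix step sizes $a_k$ such that
\begin{equation}\label{steps}
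1\le a_k\le a_{k+1}\le\theta a_k\quad\text{for all }k\ge0,\qquad\text{with }\theta<N .
\end{equation}
For $f\ge0$ constant on the cubes of $\D_k$ we put $\A_kf=f+\min(f,a_k)\,\xi_{k+1}$, and we define
\begin{equation}\label{def.M}
M_0=\one_{Q_0},\qquad M_{k+1}=\A_kM_k,\qquad P_k=|\{M_k>0\}| .
\end{equation}
The first lemma describes the limit of this scheme, and the second adapts the steps to $\Phi$.

\begin{lem}\label{l.measure}
Under \eqref{steps}, the measures $M_k\,dx$ converge weakly to a probability measure $\mu$ without atoms. Its support $K$ lies in the closure of $\{M_k>0\}$ for every $k$. Moreover:
\begin{itemize}
\item[(a)] $\mu(B_r(x))\lesssim(k+1)a_kr^n$ for all $x\in\R^n$ and $r\ge3^{-k-1}$.
\item[(b)] $P_k\lesssim1/a_k$. If $a_k=a$ for $m\le k<m+i$, then $\sum_{k=m}^{m+i-1}P_k\lesssim\sqrt i/a$.
\item[(c)] If $\kappa\in C_c^\infty(\R^n)$ has mean zero, then $\|\mu*\kappa_y\|_\infty\lesssim a_k$ for $3^{-k-1}<y\le3^{-k}$.
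\end{itemize}
The constants depend only on $d$, $a_0$, $\theta$ and $\kappa$.
\end{lem}

We set $g(t)=\Phi(t)/t$ for $t\ge1$, and $g(t)=1$ for $0\le t\le1$. This function is non-decreasing, and
\begin{equation}\label{g}
t\,g(t)\le\Phi(t)+1,\qquad g(\lambda t)\le C_0\lambda^{q-1}g(t)\qquad\text{for }t\ge0,\ \lambda\ge1 .
\end{equation}

\begin{lem}\label{l.steps}
Let $\Phi\notin\nabla_2$ satisfy \eqref{growth}. There are steps $a_k$ as in \eqref{steps}, numbers $t_k>0$ and integers $m_i\to\infty$ such that
\begin{gather}
a_k\le C_0\,g(t_k)\quad\text{for all }k,\qquad\sum_k3^{-k}t_k<\infty,\label{steps.upper}\\
a_k=a_{m_i}\ge\tfrac12\,g(3^k)\qquad\text{for }m_i\le k\le m_i+i .\label{steps.flat}
\end{gather}
\end{lem}

\subsection{Proof of Lemma \ref{l.measure} and Lemma \ref{l.steps}}

\begin{proof}[Proof of Lemma \ref{l.measure}]
\textbf{Step 1. Two properties of the recursion.}
The map $\A_k$ replaces the value $t$ on a cube by $t+(N-1)\min(t,a_k)$ on the central child, and by $(t-a_k)_+$ on the other children. Both expressions are non-decreasing in $t$, and the average over the children is $t$. Write $\A_{J,k}=\A_{J-1}\cdots\A_k$ for $J\ge k$, with $\A_{k,k}$ the identity. Then $\A_{J,k}f-\A_{J,k}f'$ does not change sign on a cube $Q\in\D_k$, and therefore
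\begin{equation}\label{contraction}
\fint_Q\A_{J,k}f=f(Q),\qquad\fint_Q|\A_{J,k}f-\A_{J,k}f'|=|f(Q)-f'(Q)| .
\end{equation}
We also claim that
\begin{equation}\label{neighbours}
|M_k(Q)-M_k(Q')|\le Na_k\qquad\text{if }Q,Q'\in\D_k\text{ and }\overline Q\cap\overline{Q'}\ne\emptyset .
\end{equation}
This is clear for $k=0$. Consider two touching cubes of $\D_{k+1}$. If they have the same parent, their values differ by at most $Na_k$. Otherwise their parents touch and neither cube is central. Both values then arise from those of the parents through the $1$-Lipschitz map $t\mapsto(t-a_k)_+$. Since $a_k\le a_{k+1}$, \eqref{neighbours} follows by induction.

\smallskip

\textbf{Step 2. The limit measure and (a).}
By \eqref{contraction}, the probability measures $M_J\,dx$ with $J\ge k$ all give the same mass to each cube of $\D_k$. Hence they converge weakly. The statement on the support holds because the sets $\{M_k>0\}$ decrease. Furthermore, $M_k\le N(k+1)a_k$, and the cubes of $\D_k$ that meet a ball of radius $r\ge3^{-k-1}$ have total volume $\lesssim r^n$. This gives (a). Taking $r=3^{-k}$ and using $\theta<N$, we see that $\mu$ has no atoms.

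\smallskip

\textbf{Step 3. Proof of (b).}
If $0<M_k\le a_k$ on a cube, then $M_{k+1}$ is positive only on its central child. Thus
\begin{equation}\label{recursion.P}
P_{k+1}\le P_k/N+|\{M_k>a_k\}| .
\end{equation}
The last term is at most $1/a_k$, so $a_{k+1}P_{k+1}\le\frac\theta Na_kP_k+\theta$. Since $\theta<N$, the sequence $a_kP_k$ is bounded. If $a_k=a$ for $m\le k<m+i$, we sum \eqref{recursion.P} and use Lemma \ref{l.occupation} to get
\[
\Bigl(1-\frac1N\Bigr)\sum_{k=m}^{m+i-1}P_k\le P_m+\sum_{k=m}^{m+i-1}|\{M_k>a\}|\lesssim\frac{\sqrt i}a .
\]

\smallskip

\textbf{Step 4. Proof of (c).}
Fix $x$, and set $\psi=\kappa_y(x-\cdot)$ and $c=M_k(x)$. We regard $c$ as a constant function on $\R^n$, and for $J>k$ we decompose
\[
M_J=c+(\A_{J,k}M_k-\A_{J,k}c)+\sum_{j=k}^{J-1}w_j,\qquad w_j:=\A_{J,j+1}(\A_jc)-\A_{J,j+1}c .
\]
We integrate each term against $\psi$. The constant gives zero. The support of $\psi$ meets boundedly many cubes of $\D_k$, all at distance $\lesssim3^{-k}$ from $x$. On these cubes $|M_k-c|\lesssim a_k$, by \eqref{neighbours}. Since $|\psi|\lesssim N^k$, \eqref{contraction} shows that the second term contributes $\lesssim a_k$.

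The function $w_j$ is $3^{-j}\Z^n$-periodic. By \eqref{contraction}, it has mean zero, and the mean of $|w_j|$ equals that of $|\A_jc-c|$, which is at most $2a_j$. So the Fourier coefficients of $w_j$ are bounded by $2a_j$. As $|\widehat\psi(z)|\lesssim|yz|^{-d}$ and $d>n$, we obtain
\[
\Bigl|\int\psi\,w_j\Bigr|\lesssim a_j\sum_{z\in\Z^n\setminus\{0\}}|3^{j}yz|^{-d}\lesssim a_j3^{(k-j)d}\le a_k3^{k-j},
\]
where the last step uses $\theta<3^{d-1}$. Summing over $j$ and letting $J\to\infty$ proves (c).
\end{proof}

\begin{proof}[Proof of Lemma \ref{l.steps}]
Choose $\gamma>1$ with $\gamma(q-1)<n$, and set $\theta=3^{\gamma(q-1)}\in(1,N)$. By \eqref{g}, $g(3^k)\theta^{-k}\to0$.

Since $\Phi\notin\nabla_2$, for each $i\ge1$ there are arbitrarily large $t$ with $g(3^{2i+1}t)<2g(t)$. If $t\le3^k<3t$, this implies $g(3^{k+2i})\le2g(3^k)$. We may thus select positive integers $k_1<k_2<\cdots$ such that the numbers $b_i=g(3^{k_i})$ satisfy
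\begin{equation}\label{choice.k}
g(3^{k_i+2i})\le2b_i,\qquad b_{i+1}\theta^{-k_{i+1}}\le\theta^{-k_i-2i} .
\end{equation}
We define
\[
m_i=k_i+i,\qquad a_{i,k}=b_i\,\theta^{-(m_i-k)_+},\qquad a_k=\max\Bigl\{1,\ \sup_ia_{i,k}\Bigr\}.
\]
If $k\le m_i+i$ and $j>i$, then $a_{j,k}\le b_j\theta^{k-k_j}\le1$ by \eqref{choice.k}. Hence each $a_k$ is a maximum of finitely many terms. As $1\le b_1\le b_2\le\cdots$, it also follows that $a_k=b_i$ for $m_i\le k\le m_i+i$, and so \eqref{steps.flat} holds. Property \eqref{steps} holds because $a_{i,k}\le a_{i,k+1}\le\theta a_{i,k}$.

Finally, let $t_{i,k}=3^{k_i-\gamma(m_i-k)_+}$. By \eqref{g} and the choice of $\theta$, we have $a_{i,k}\le C_0g(t_{i,k})$. Since $\gamma>1$,
\[
\sum_k3^{-k}t_{i,k}=3^{-i}\sum_k3^{(m_i-k)-\gamma(m_i-k)_+}\lesssim3^{-i}.
\]
We take $t_k=1$ if $a_k=1$, and otherwise $t_k=t_{i,k}$ for an index $i$ with $a_k=a_{i,k}$. This gives \eqref{steps.upper}.
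\end{proof}

\section{Proof of Lemma \ref{l.main} and Theorem \ref{t.flat}}\label{s.proof}

Both proofs use the following representation of the normal trace. Fix a radial $\rho\in C_c^\infty(\R^n)$ with $\rho\ge0$ and $\int\rho=1$, dilated so that $\int z_iz_j\rho(z)\,dz=\delta_{ij}$. Let $R\ge1$ be such that $\supp\rho\subset B_R(0)$. The symmetric matrix-valued kernel
\[
\kappa(z)=\rho(z)\bigl(\mathrm I-v\otimes v\bigr),\qquad v=(z,1)\in\R^d,
\]
has mean zero. We claim that, for every compactly supported finite signed measure $\nu$ on $\R^n$,
\begin{equation}\label{rays}
\int\phi_d(x,0)\,d\nu(x)=\int_0^\infty\!\!\int_{\R^n}(\nu*\kappa_y)(x):\E\phi(x,y)\,dx\,dy\qquad\text{for all }\phi\in\V(\R^d).
\end{equation}
Indeed, by Fubini's theorem the right-hand side equals
\[
\int\!\!\int_{\R^n}\!\int_0^\infty\kappa(z):\nabla\phi(x+yz,y)\,dy\,dz\,d\nu(x).
\]
Since $\dv\phi=0$, the integrand is $-\rho(z)\frac{d}{dy}\bigl[v\cdot\phi(x+yz,y)\bigr]$. Integration in $y$ gives $\rho(z)\,v\cdot\phi(x,0)$, and \eqref{rays} follows from $\int\rho\,v\,dz=e_d$.

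\begin{proof}[Proof of Lemma \ref{l.main}]
Let $\mu$ and $K$ be given by Lemma \ref{l.measure} for the steps of Lemma \ref{l.steps}. The set $K$ is covered by closed cubes of side $3^{-k}$ and total volume $P_k$. So for each fixed $C$,
\begin{equation}\label{nbhd}
|\{x\in\R^n\colon\dist(x,K)\le C3^{-k}\}|\lesssim P_k .
\end{equation}

\textbf{Step 1. The cut-off functions.}
By \eqref{steps.flat} and Lemma \ref{l.measure}(b), for each $i$ there is $k=k(i)\in[m_i,m_i+i)$ with
\[
P_k\le g(3^k)P_k\lesssim i^{-1/2}.
\]
In particular $\Ha^{d-1}(K)=0$. We obtain $\eta_i$ by mollifying, at scale $3^{-k}$, the indicator function of the $2\cdot3^{-k}$-neighbourhood of $K$ in $\R^d$. For large $i$ it is supported in $B$. Moreover $|\nabla\eta_i|\lesssim3^k$, and $|\supp\eta_i|\lesssim3^{-k}P_k$ by \eqref{nbhd}. Using \eqref{growth}, we find
\[
\int\Phi(|\nabla\eta_i|)\lesssim3^{-k}P_k\,\Phi(3^k)=g(3^k)P_k\to0 .
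\]
This proves (i).

\smallskip

\textbf{Step 2. The field $G$.}
We set $G(x,y)=\bigl((\chi\mu)*\kappa_y\bigr)(x)$ for $y>0$, and $G=0$ for $y\le0$. Then $G\in L^1(B)$, and \eqref{repr} is a special case of \eqref{rays}. For $y>1$ we have $|G|\lesssim1$. For $3^{-k-1}<y\le3^{-k}$, parts (a) and (c) of Lemma \ref{l.measure} yield
\[
|G(x,y)|\lesssim|\chi(x)|\,|\mu*\kappa_y(x)|+\|\nabla\chi\|_\infty\,y^{1-n}\mu(B_{Ry}(x))\lesssim a_k+3^{-k}(k+1)a_k\lesssim a_k .
\]
In this layer, $G$ vanishes outside the set
\[
S_k=\{(x,y)\colon3^{-k-1}<y\le3^{-k},\ \dist(x,K)\le R3^{-k}\}.
\]
By \eqref{nbhd} and Lemma \ref{l.measure}(b), $|S_k|\lesssim3^{-k}/a_k$. Distinguishing the cases $s\ge t_k$ and $s<t_k$, we deduce from \eqref{steps.upper} and \eqref{g} that
\[
s\,a_k\le C_0\,s\,g(s)+a_kt_k\le C_0\Phi(s)+C_0+a_kt_k .
\]
Since also $s\le\Phi(s)+1$, \eqref{young} holds with $\omega$ a constant multiple of $1+\sum_ka_kt_k\one_{S_k}$. This function is integrable on $B$, because $\sum_ka_kt_k|S_k|\lesssim\sum_k3^{-k}t_k<\infty$.
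\end{proof}

\begin{proof}[Proof of Theorem \ref{t.flat}]
We fix $\zeta\in C_c^\infty((-1,1))$ equal to one near $0$. Since $K$ is a null set of $\R^n$, every neighbourhood of $K$ in $B\cap\R^n$ supports test functions $0\le\beta\le1$ which equal one near $K$ and have arbitrarily small $L^1$-norm. We write $\eta_\eps(x,y)=\beta(x)\zeta(y/\eps)$. Then $\limsup_{\eps\to0}\|\eta_\eps\|_{W^{1,1}}\lesssim\|\beta\|_{L^1}$, which gives the first inclusion in
\begin{equation}\label{sandwich}
\V(B)\subset\widehat V^1(\Omega)\subset V^1(B).
\end{equation}
The second inclusion follows by dilation and mollification.

\smallskip

\textbf{Step 1. A Zygmund distribution prevents density.}
Let $T\neq0$ be a Zygmund distribution supported in $K$. Then $(T*\kappa_y)(x)$ is bounded and continuous for $y>0$. We apply \eqref{rays} to mollifications of $T$ and pass to the limit by dominated convergence. This gives
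\[
|\langle T,\phi_d(\cdot,0)\rangle|\lesssim\|\E\phi\|_{L^1}\qquad\text{for }\phi\in\V(B).
\]
The functional on the left vanishes on $\V(\Omega)$. If $\langle T,\chi\rangle\ne0$, it does not vanish at $\Lambda\chi$. Hence $\Lambda\chi\in\widehat V^1(\Omega)\setminus V^1(\Omega)$.

\smallskip

\textbf{Step 2. The tangential components are no obstruction.}
We claim that $\phi\in\V(B)$ belongs to $V^1(\Omega)$ if $\phi_d(\cdot,0)$ vanishes in a neighbourhood $U\subset\R^n$ of $K$. Let
\[
\psi(x,y)=-\int_0^y(\phi_1,\dots,\phi_n)(x,t)\,dt .
\]
Since $\dv\phi=0$, we have $\Cu\psi=\phi$ in $U\times\R$. We take $\beta$ supported in $U$ and put $w_\eps=\Cu(\eta_\eps\psi)$. For small $\eps$ we then have $\phi-w_\eps\in\V(\Omega)$. As $|\psi|\le C_\phi|y|$,
\[
|w_\eps|+|\nabla w_\eps|\le\bigl(C_\phi\,\beta(x)/\eps+C_{\phi,\beta}\bigr)\one_{B\cap\{|y|<\eps\}} .
\]
So $\limsup_{\eps\to0}\|w_\eps\|_{W^{1,1}}\le2C_\phi\|\beta\|_{L^1}$, which is as small as we wish.

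\smallskip

\textbf{Step 3. End of the proof of (i).}
Assume $V^1(\Omega)\neq\widehat V^1(\Omega)$. By \eqref{sandwich} and the Hahn--Banach theorem, there is a bounded functional $L\ne0$ on $V^1(B)$ which vanishes on $V^1(\Omega)$. By \eqref{lift}, $\langle T,\chi\rangle:=L(\Lambda\chi)$ defines a distribution supported in $K$. Step 2, applied to $\phi-\Lambda(\phi_d(\cdot,0))$, shows that
\[
L(\phi)=\langle T,\phi_d(\cdot,0)\rangle\qquad\text{for all }\phi\in\V(B).
\]
In particular $T\ne0$. To check \eqref{zyg.2}, let $r$ be small and let $x_0$ be such that the support of $\vartheta_r(x_0-\cdot)$ meets $K$; at all other points $\nabla(T*\vartheta_r)$ vanishes. For $1\le i\le n$, the field
\[
\phi=\Cu\bigl(\vartheta_r(x_0-x)\,\zeta(y/r)\,e_i\bigr)
\]
lies in $\V(B)$ and satisfies $\|\phi\|_{W^{1,1}}\lesssim r^{d-n-2}=1/r$. Hence $|\partial_i(T*\vartheta_r)(x_0)|=|L(\phi)|\lesssim1/r$.

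\smallskip

\textbf{Step 4. Proof of (ii).}
By (i), it suffices to show that $\Ha^h(K)>0$ if $K$ supports a Zygmund distribution $T\neq0$. Let $\varphi$ be a radial mollifier and $T_j=T*\varphi_{3^{-j}}$. The function $\varphi_{1/3}-\varphi$ is radial and has mean zero, so it equals $\Delta\vartheta$ for some $\vartheta\in C_c^\infty(\R^n)$. Thus $T_{j+1}-T_j=3^{-2j}\Delta(T*\vartheta_{3^{-j}})$. The divergence theorem and \eqref{zyg.2} give
\[
\Bigl|\fint_Q(T_{j+1}-T_j)\Bigr|\lesssim3^{k-j}\qquad\text{for }Q\in\D_k .
\]
Therefore $F(Q):=\lim_j\fint_QT_j$ exists. It is the average of the values of $F$ on the children of $Q$, and it vanishes if $\overline Q\cap K=\emptyset$. Since $|\nabla T_k|\lesssim3^k$ by \eqref{zyg.2}, we also obtain
\begin{equation}\label{F.T}
|F(Q)-T_k(x)|\lesssim1\qquad\text{for }x\in Q\in\D_k\cup\D_{k+1}.
\end{equation}
Hence the values of $F$ on a cube and on its children differ by a bounded amount.

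If $F$ vanished on all cubes, \eqref{F.T} would imply $T\in L^\infty$. This is impossible, since $T\ne0$ is supported in a null set. So $F(Q)\ne0$ for some $Q$. Similarities preserve $\Ha^h$-null sets, so we may map $Q$ onto $Q_0$ and conclude by Lemma \ref{l.LIL}.

\smallskip

\textbf{Step 5. Proof of (iii).}
Take $a_k=1$ for all $k$. By Lemma \ref{l.measure}(c), $\mu$ is a Zygmund distribution. By Lemma \ref{l.finite}, its support has finite $\Ha^h$-measure, and in particular zero area. It remains to apply (i).
\end{proof}

\section{Probabilistic results}\label{s.prob}

We regard $Q_0$ with Lebesgue measure as a probability space, and write $\EE_k$ for the conditional expectation with respect to $\D_k$. The variables $\xi_k$ are independent, identically distributed and centred. The sequence $M_k$ of \eqref{def.M} is a non-negative martingale with mean one. Lemmas \ref{l.LIL} and \ref{l.finite} are versions, in any dimension, of the two halves of Makarov's theorem \cite{Makarov}.

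\begin{lem}\label{l.occupation}
If $a_k=a$ for $m\le k<m+i$, then $\sum_{k=m}^{m+i-1}\PP(M_k>a)\le10\sqrt i/a$.
\end{lem}

\begin{proof}
Let $b=a\sqrt i$ and $H_k=\EE[1-e^{-M_k/b}]$, so that $0\le H_k\le1/b$. By Jensen's inequality, $\EE_ke^{-M_{k+1}/b}\ge e^{-M_k/b}$. On the event $\{M_k>a\}$ we have $M_{k+1}=M_k+a\xi_{k+1}$. Since $e^t\ge1+t+\frac12t_+^2$ and $\PP(\xi_{k+1}=-1)\ge\frac23$, on this event
\[
\EE_ke^{-M_{k+1}/b}\ge\Bigl(1+\frac1{3i}\Bigr)e^{-M_k/b}.
\]
Consequently $H_k-H_{k+1}\ge\PP(a<M_k\le b)/(3ei)$. We sum over $k$ and use $\PP(M_k>b)\le1/b$. The sum in the statement is then at most $(3e+1)i/b\le10\sqrt i/a$.
\end{proof}

\begin{lem}\label{l.LIL}
Let $F_k$ be a martingale on $Q_0$ for the filtration $\D_k$, with bounded increments and $F_0\ne0$. Suppose that a compact set $K$ meets $\overline Q$ whenever $Q\in\D_k$ and $F_k(Q)\ne0$. Then $\Ha^h(K)>0$.
\end{lem}

\begin{proof}
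\textbf{Step 1. Reduction to a non-negative martingale.}
After multiplying by a constant, we may assume that $0<F_0\le1$ and $|F_{k+1}-F_k|\le\frac12$. Define
\[
Z_0=F_0,\qquad Z_{k+1}=Z_k\,\frac{F_{k+1}^+}{\EE_kF_{k+1}^+},
\]
with $Z_{k+1}=0$ where the denominator vanishes. By induction and Jensen's inequality, $0\le Z_k\le F_k^+\le\EE_kF_{k+1}^+$. So $Z_k$ is a martingale, and its increments $\delta_k=Z_{k+1}-Z_k$ satisfy
\[
|\delta_k|\le|F_{k+1}^+-\EE_kF_{k+1}^+|\le1 .
\]
Since $\EE_k|\delta_k|=2\,\EE_k\delta_k^-\le2Z_k$, we get $\EE_k\delta_k^2\le2\min(1,Z_k)$.

\smallskip

\textbf{Step 2. An exponential estimate.}
For $0<s\le1$ and $z\ge0$ we have
\[
\min(1,z)\sinh(s(z+1))\le4\sinh(sz).
\]
For $z\ge1$ this follows from $\sinh(sz+s)\le2\cosh(s)\sinh(sz)$, and for $z\le1$ from $\sinh(2s)\le4s$. By Taylor's formula,
\[
\EE_k\sinh(sZ_{k+1})\le\sinh(sZ_k)+\tfrac12s^2\sinh(s(Z_k+1))\,\EE_k\delta_k^2\le e^{4s^2}\sinh(sZ_k).
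\]
Let $\tau$ be the first time at which $Z_k\ge\lambda$. Optional stopping gives $\EE[\sinh(sZ_\tau);\,\tau\le k]\le2s\,e^{4s^2k}$. We use $\sinh t\ge\frac t2e^{t/2}$ and choose $s=\lambda/(16k)$. This yields
\begin{equation}\label{gaussian}
\EE[Z_\tau;\,\tau\le k]\le4e^{4s^2k-s\lambda/2}=4e^{-\lambda^2/(64k)}\qquad\text{for }0<\lambda\le16k .
\end{equation}

\smallskip

\textbf{Step 3. Conclusion.}
Consider the space of chains $Q_0\supset Q_1\supset\cdots$ with $Q_k\in\D_k$. Let $\nu$ be the measure on this space which gives mass $Z_k(Q)|Q|$ to the set of chains through $Q\in\D_k$. Along $\nu$-almost every chain all the $Z_k$ are positive, and hence so are the $F_k$. The closures of the cubes of such a chain shrink to a point of $K$.

The left-hand side of \eqref{gaussian} is the $\nu$-measure of the set of chains with $\max_{l\le k}Z_l\ge\lambda$. For $k=2^j$ and $\lambda^2=128\cdot2^j\log j$, $j\ge2$, it is at most $4j^{-2}$. By the Borel--Cantelli lemma, there are a set $\Gamma$ of chains with $\nu(\Gamma)>0$ and an integer $k_0$ such that
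\[
Z_k(Q_k)\lesssim\sqrt{k\log\log k}\qquad\text{for all chains in }\Gamma\text{ and all }k\ge k_0 .
\]
So, for $k\ge k_0$, the chains of $\Gamma$ through a given cube of $\D_k$ have measure $\lesssim h(3^{-k})$. A ball of radius $3^{-k}$ meets the closures of boundedly many such cubes. The image of $\nu|_\Gamma$ under the map sending a chain to its limit point is therefore a non-zero measure on $K$ which gives mass $\lesssim h(r)$ to every small ball of radius $r$. The mass distribution principle gives $\Ha^h(K)>0$.
\end{proof}

\begin{lem}\label{l.finite}
If $a_k=1$ for all $k$, the set $K$ of Lemma \ref{l.measure} satisfies $\Ha^h(K)<\infty$.
\end{lem}

\begin{proof}
\textbf{Step 1. Two random walk estimates.}
Here $M_k$ is the random walk with steps $\xi_k$, started at $1$ and stopped at $0$. Let $W_k$ be the same walk started at an integer $w\ge1$. Downward steps have size one, so its absorption time is a sum of $w$ copies of the absorption time $\sigma$ of $M$. By Lemma \ref{l.measure}(b), $\EE\min(\sigma,m)=\sum_{k<m}P_k\lesssim\sqrt m$. Markov's inequality thus gives
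\begin{equation}\label{survival}
\PP(W_m>0)\le\frac wm\,\EE\min(\sigma,m)\lesssim\frac w{\sqrt m}.
\end{equation}

Let $\Sigma_m=\xi_1+\dots+\xi_m$. Both $W_m$ and $\one_{\{\Sigma_m\ge\lambda\}}$ are non-decreasing functions of the independent steps, so they are non-negatively correlated by Harris's inequality \cite{Harris}. Moreover $\EE W_m=w$, and $W_m=w+\Sigma_m$ when $W_m>0$. It follows that
\begin{equation}\label{harris}
\EE[W_m;\,W_m\ge\lambda]\ge\EE[W_m;\,\Sigma_m\ge\lambda]\ge w\,\PP(\Sigma_m\ge\lambda).
\end{equation}
By the central limit theorem there is $c_0\in(0,1)$ with $\PP(\Sigma_l\ge\sqrt l)\ge c_0$ for all $l\ge1$. Splitting $m$ steps into $r\le m$ blocks of length at least $m/(2r)$, we find $\PP(\Sigma_m\ge\sqrt{mr/2})\ge c_0^r$. For large $j$ we take $m=2^j$ and $r=\lfloor\log j/(2|\log c_0|)\rfloor$, and we set $\lambda_{j+1}=\sqrt{mr/2}$. Then
\begin{equation}\label{levels}
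\PP(\Sigma_{2^j}\ge\lambda_{j+1})\ge j^{-1/2},\qquad\lambda_j\gtrsim\sqrt{2^j\log j}.
\end{equation}

\smallskip

\textbf{Step 2. The covering.}
Fix a large $j_0$, and for $j\ge j_0$ let
\[
U_j=\{x\in Q_0\colon M_{2^i}(x)<\lambda_i\text{ for all }j_0<i\le j\},\qquad\alpha_j=\int_{U_j}M_{2^j}.
\]
We have $\alpha_{j_0}=1$. The Markov property, \eqref{harris} and \eqref{levels} give $\alpha_{j+1}\le(1-j^{-1/2})\alpha_j$. In particular $\alpha_J\sqrt{\log J}\to0$ as $J\to\infty$.

For $J>j_0$, the set $\{M_{2^{J+1}}>0\}$ is covered by two finite families of cubes:
\begin{itemize}
\item the cubes of $\D_{2^j}$ contained in $U_{j-1}\setminus U_j$, for $j_0<j\le J$;
\item the cubes of $\D_{2^{J+1}}$ contained in $U_J\cap\{M_{2^{J+1}}>0\}$.
\end{itemize}
The closures of these cubes cover $K$. Note that $h(\diam Q)\lesssim\sqrt{2^j\log j}\,|Q|$ for $Q\in\D_{2^j}$. For a cube of the first family, \eqref{levels} then gives $h(\diam Q)\lesssim\int_QM_{2^j}$. So this family contributes at most a constant times $\sum_j(\alpha_{j-1}-\alpha_j)\le1$, and the constant does not depend on $j_0$ or $J$. By \eqref{survival}, the second family has total volume $\lesssim2^{-J/2}\alpha_J$, so it contributes $\lesssim\alpha_J\sqrt{\log J}$. Letting first $J\to\infty$ and then $j_0\to\infty$, we obtain $\Ha^h(K)\lesssim1$.
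\end{proof}

\appendix

\section{Proof of Remark \ref{r.regular}}

Let $K$ and $\eta_i$ be as in Lemma \ref{l.main}, let $\Omega=B\setminus K$, and let $u=\Lambda1$. Then $u=e_d$ in an open set $U\supset K$, which we take within distance $1/10$ of $K$. We saw in the proof of Theorem \ref{t.main} that $u\notin V^\Phi(\Omega)$.

Since $K$ is nowhere dense in $\R^n$, there are distinct points $z_j\in(U\cap\R^n)\setminus K$ whose set of accumulation points is exactly $K$. We choose radii $r_j\to0$ such that the closed balls $\overline{B_{2r_j}(z_j)}\subset\R^d$ are disjoint and lie in $U\setminus K$, and we set
\[
D_j=\{(x,y)\colon|x-z_j|+|y|\le r_j\},\qquad\Omega'=\Omega\setminus\bigcup_jD_j .
\]
The set $\Omega'$ is open and connected. It is the interior of its closure, because the solid sets $D_j$ accumulate at every point of $K$. If $(x,y)\in\Omega'$ and $y\ge0$, the cone $\{(x+z,y+t)\colon|z|\le t\}$ avoids $K$ and all the $D_j$, and symmetrically for $y\le0$. Since the obstacles stay at a positive distance from $\partial B$, the domain $\Omega'$ satisfies the cone condition.

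Fix $w\in\V(B_2(0))$ equal to $e_d$ near $\overline{B_1(0)}$, and put $w_j=w((\cdot-z_j)/r_j)\in\V(\Omega)$. By \eqref{growth}, $\int\Phi(|w_j|+|\nabla w_j|)\lesssim r_j^{d-q}$. We may therefore choose the radii so small that $\sum_j\|w_j\|_{W^{1,\Phi}}<\infty$. The field $u'=u-\sum_jw_j$ is bounded and divergence-free, and it vanishes near each $D_j$. Only finitely many of the balls meet the support of $1-\eta_i$, so $(1-\eta_i)u'\in C_c^\infty(\Omega';\R^d)$. By Lemma \ref{l.main}(i), these fields converge to $u'$ in $W^{1,\Phi}$. Hence $u'\in\widehat V^\Phi(\Omega')$. On the other hand $u-u'\in V^\Phi(\Omega)$, so $u'$ does not belong to $V^\Phi(\Omega)$, which contains $V^\Phi(\Omega')$. \qed

\begin{thebibliography}{99}

\bibitem{ADM} G. Acosta, R. G. Dur\'an and M. A. Muschietti, \emph{Solutions of the divergence operator on John domains}, Adv. Math. \textbf{206} (2006), 373--401.

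\bibitem{Bog} M. E. Bogovski\u\i, \emph{Solution of the first boundary value problem for an equation of continuity of an incompressible medium}, Dokl. Akad. Nauk SSSR \textbf{248} (1979), 1037--1040.

\bibitem{BB} J. Bourgain and H. Brezis, \emph{On the equation $\operatorname{div}Y=f$ and application to control of phases}, J. Amer. Math. Soc. \textbf{16} (2003), 393--426.

\bibitem{BC} D. Breit and A. Cianchi, \emph{Negative Orlicz--Sobolev norms and strongly nonlinear systems in fluid mechanics}, J. Differential Equations \textbf{259} (2015), 48--83.

\bibitem{BDF} D. Breit, L. Diening and M. Fuchs, \emph{Solenoidal Lipschitz truncation and applications in fluid mechanics}, J. Differential Equations \textbf{253} (2012), 1910--1942.

\bibitem{BG} D. Breit and A. Gaudin, \emph{Optimal regularity results for the Stokes--Dirichlet problem}, arXiv:2511.19091.

\bibitem{DW} G. Del Nin and B. Wu, \emph{Approximation of divergence-free vector fields vanishing on rough planar sets}, arXiv:2409.09880.

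\bibitem{DRS} L. Diening, M. R\r u\v zi\v cka and K. Schumacher, \emph{A decomposition technique for John domains}, Ann. Acad. Sci. Fenn. Math. \textbf{35} (2010), 87--114.

\bibitem{FS} M. Fuchs and G. Seregin, \emph{Variational methods for problems from plasticity theory and for generalized Newtonian fluids}, Lecture Notes in Math. 1749, Springer, 2000.

\bibitem{Galdi} G. P. Galdi, \emph{An introduction to the mathematical theory of the Navier--Stokes equations. Steady-state problems}, 2nd ed., Springer, 2011.

\bibitem{GRV} F. Gmeineder, B. Rai\c t\u a and J. Van Schaftingen, \emph{Boundary ellipticity and limiting $L^1$-estimates on halfspaces}, arXiv:2211.08167.

\bibitem{GS} F. Gmeineder and S. Schiffer, \emph{Extensions of divergence-free fields in $L^1$-based function spaces}, arXiv:2408.04513.

\bibitem{Harris} T. E. Harris, \emph{A lower bound for the critical probability in a certain percolation process}, Proc. Cambridge Philos. Soc. \textbf{56} (1960), 13--20.

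\bibitem{Heywood} J. G. Heywood, \emph{On uniqueness questions in the theory of viscous flow}, Acta Math. \textbf{136} (1976), 61--102.

\bibitem{Kahane} J.-P. Kahane, \emph{Trois notes sur les ensembles parfaits lin\'eaires}, Enseign. Math. \textbf{15} (1969), 185--192.

\bibitem{LS} O. A. Ladyzhenskaya and V. A. Solonnikov, \emph{Some problems of vector analysis and generalized formulations of boundary value problems for the Navier--Stokes equations}, Zap. Nauchn. Sem. LOMI \textbf{59} (1976), 81--116.

\bibitem{LeSp} G. Leoni and D. Spector, \emph{On the trace of $\dot W_a^{m+1,1}(\mathbb R^{n+1}_+)$}, arXiv:2404.18342.

\bibitem{Lions} J.-L. Lions, \emph{Quelques m\'ethodes de r\'esolution des probl\`emes aux limites non lin\'eaires}, Dunod, 1969.

\bibitem{Makarov} N. G. Makarov, \emph{Smooth measures and the law of the iterated logarithm}, Math. USSR-Izv. \textbf{34} (1990), 455--463.

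\bibitem{RR} M. M. Rao and Z. D. Ren, \emph{Theory of Orlicz spaces}, Marcel Dekker, 1991.

\bibitem{Sverak} V. \v Sver\'ak, \emph{On optimal shape design}, J. Math. Pures Appl. \textbf{72} (1993), 537--551.

\bibitem{Usp} S. V. Uspenski\u\i, \emph{Imbedding theorems for classes with weights}, Trudy Mat. Inst. Steklov. \textbf{60} (1961), 282--303.

\end{thebibliography}

\end{document}
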